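\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{thm}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{assumption}{Assumption}

\title{A Short Proof of the Robust Sensitivity Expansion\\ for Stochastic Systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Lam's second order expansion for the worst-case expected cost of a system with i.i.d.\ inputs, when the input distribution ranges over a Kullback-Leibler (KL) ball of small radius $\eta$. The assumptions, the coefficients and the $O(\eta^{3/2})$ remainder are those of the original theorem. The original argument constructs the worst-case distribution as a functional fixed point and then expands it. We show instead that one explicit exponential tilt of the baseline is optimal up to $O(\eta^{3/2})$. What remains is Taylor's formula in one real variable. The argument also covers random time horizons.
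\end{abstract}

\section{Introduction}

The input distribution of a stochastic model is rarely known exactly, and one would like to know how far a small error in it can move the output.

Lam \cite{lam} answered this question for errors measured by KL divergence. He expanded the worst-case performance, up to second order, as the permitted divergence tends to zero. When the same distribution drives several independent inputs, the worst-case problem is non-convex and in general has no explicit solution. Most of his proof goes into constructing that solution, proving that it is optimal, and approximating it.

The contribution of this paper is a proof that does not need the solution. The linearized problem has an explicit maximizer, and every competitor falls short of it by an amount proportional to the divergence between the two. This shortfall absorbs whatever the competitor gains from the nonlinearity, except for a term as small as the claimed remainder. The only tools are an identity for KL divergence, a telescoping sum and a scalar convexity inequality. All three are proved below.

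\section{Formulation and Highlights}

Let $\mathbf X_T=(X_1,\ldots,X_T)$ be i.i.d.\ random elements of a measurable space $\mathcal X$, and let $h:\mathcal X^T\to\mathbb R$ be a measurable cost function. We write $P_0$ for the baseline distribution of each input, $E_0$ for expectation under the baseline, and $\mathcal P_0$ for the set of distributions $P\ll P_0$. The letters $X,Y$ denote independent variables with distribution $P_0$. With $D(P\|Q)=\int\log(dP/dQ)\,dP$, the worst-case problem is
\begin{equation}\label{problem}
V(\eta)=\sup_{P\in\mathcal U_\eta}F(P),\qquad F(P)=\int h\,dP^T,\qquad \mathcal U_\eta=\{P\in\mathcal P_0:D(P\|P_0)\le\eta\}.
\end{equation}
The goal is to identify $\zeta_1,\zeta_2$ such that
\[
V(\eta)=F(P_0)+\zeta_1\sqrt\eta+\zeta_2\eta+O(\eta^{3/2})\qquad\text{as }\eta\downarrow0.
\]

Let $Q$ maximize the linearization of $F$ at $P_0$ over $\mathcal U_\eta$. Linearizing changes the objective by $O(\eta)$, which is too coarse to determine $\zeta_2$. Our key step is that nevertheless $V(\eta)=F(Q)+O(\eta^{3/2})$.

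\section{Main Results}

\subsection{Single-Variable Case}

For a function $f$ with $E_0[e^{f(X)}]<\infty$, the \emph{tilt by $f$} is the distribution with density $e^f/E_0[e^{f(X)}]$ with respect to $P_0$. It is classical that tilts solve \eqref{problem} when $T=1$ \cite{pjd,hs}. We need this fact together with its slack term.

\begin{proposition}\label{prop:linear}
Let $\beta>0$, let $Q$ be the tilt by $\beta f$, and suppose $D(Q\|P_0)=\eta$. If $P\in\mathcal U_\eta$ and $f$ is integrable under $P$ and $Q$, then $D(P\|Q)$ is finite and
\[
\int f\,d(P-Q)\le-\frac{D(P\|Q)}{\beta}.
\]
\end{proposition}

\begin{proof}
We have $\log(dQ/dP_0)=\beta f-c$ for a constant $c$. Hence $\eta=\beta\int f\,dQ-c$, and
\[
D(P\|Q)=D(P\|P_0)-\beta\int f\,dP+c\le\eta-\beta\int f\,dP+c=-\beta\int f\,d(P-Q).\qedhere
\]
\end{proof}

\subsection{Finite Horizon Problems}

For general $T$, define
\begin{equation}\label{g}
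g(x)=\sum_{t=1}^TE_0[h(\mathbf X_T)\mid X_t=x],\qquad
G(x,y)=\sum_{s\ne t}E_0[h(\mathbf X_T)\mid X_t=x,X_s=y].
\end{equation}
Sums over $s\neq t$ run over ordered pairs. The two assumptions are those of \cite{lam}.

\begin{assumption}\label{as:envelope}
There are functions $\Lambda_1,\ldots,\Lambda_T$ with $|h(\mathbf X_T)|\le\sum_{t=1}^T\Lambda_t(X_t)$ such that each $\Lambda_t(X)$ has a finite moment generating function near zero.
\end{assumption}

\begin{assumption}\label{as:nondeg}
$g(X)$ is not almost surely constant.
\end{assumption}

Put $\bar g=g-E_0[g(X)]$, $\sigma^2=E_0[\bar g(X)^2]$, $\kappa=E_0[\bar g(X)^3]$, and
\begin{equation}\label{nu}
\nu=E_0\big[(G(X,Y)-E_0[G(X,Y)])\,\bar g(X)\bar g(Y)\big]=\sum_{s\ne t}E_0[h(\mathbf X_T)\bar g(X_s)\bar g(X_t)].
\end{equation}
The two forms of $\nu$ agree by the tower property, since $\bar g$ is centered. The main theorem of \cite{lam} reads as follows.

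\begin{thm}[Lam]\label{thm:main}
If Assumptions \ref{as:envelope} and \ref{as:nondeg} hold, then as $\eta\downarrow0$,
\begin{equation}\label{expansion}
V(\eta)=F(P_0)+\sqrt{2\sigma^2}\,\eta^{1/2}+\frac1{\sigma^2}\Big(\frac\kappa3+\nu\Big)\eta+O(\eta^{3/2}).
\end{equation}
\end{thm}

We prove it in Section \ref{sec:main} from two lemmas, whose short proofs are in Section \ref{sec:lemmas}.

\subsection{Extension to Random Time Horizon Problems}

For a random horizon $\tau\in\{1,2,\ldots\}$, the objective in \eqref{problem} becomes
\[
F(P)=E_0\Big[h(\mathbf X_\tau)\prod_{t=1}^\tau\frac{dP}{dP_0}(X_t)\Big].
\]
Lam treats two settings.

\begin{assumption}\label{as:stopping}
$\tau$ is a stopping time, bounded by a constant $T$, of a filtration $\{\mathcal F_t\}$ for which $X_t$ is $\mathcal F_t$-measurable and independent of $\mathcal F_{t-1}$. Also $|h(\mathbf X_\tau)|\le\sum_{t=1}^T\Lambda_t(X_t)$, with $\Lambda_t$ as in Assumption \ref{as:envelope}.
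\end{assumption}

\begin{assumption}\label{as:indep}
$\tau$ is independent of the inputs, $E_0\tau^2<\infty$, and $h(\mathbf X_\tau)$ is bounded.
\end{assumption}

The independence of $X_t$ from $\mathcal F_{t-1}$ is implicit in \cite{lam}, whose proof uses it. For a random horizon we set
\begin{equation}\label{random}
g(x)=\sum_{t\ge1}E_0[h(\mathbf X_\tau);\tau\ge t\mid X_t=x],\qquad
\nu=\sum_{s\ne t}E_0[h(\mathbf X_\tau)\bar g(X_s)\bar g(X_t);\tau\ge s\wedge t],
\end{equation}
with $\bar g,\sigma^2,\kappa$ derived from $g$ as before. Lam expresses this $\nu$ through an infinite series analogous to $G$. That series can diverge, for instance when $h\ge1$, so in \eqref{random} we have integrated it term by term.

\begin{thm}[Lam]\label{thm:random}
Let Assumption \ref{as:stopping} or \ref{as:indep} hold, and define $g$ and $\nu$ by \eqref{random}. If $g(X)$ is not almost surely constant, then \eqref{expansion} holds.
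\end{thm}

\subsection{Discussions}

\noindent 1. Replacing $h$ by $-h$ gives the expansion of the infimum over $\mathcal U_\eta$. Only the sign of the $\eta^{1/2}$ term changes.

\medskip
\noindent 2. The proof uses Assumption \ref{as:envelope} only through a bound $|h(\mathbf X_T)|\le\prod_tw(X_t)$, where $w\ge1$ has a finite exponential moment. Theorem \ref{thm:main} therefore holds under this weaker condition. It admits, for example, $h=X_1X_2$ with exponentially distributed inputs.

\medskip
\noindent 3. The proof of \eqref{expansion} does not require the supremum in \eqref{problem} to be attained. Since \cite{lam} writes it as a maximum, Appendix \ref{sec:attain} deduces from the same lemmas that a unique maximizer exists for small $\eta$.

\section{Connections to Past Literatures}

Two bodies of work bear on this paper. The first concerns expansions of worst-case values. Lam \cite{lam} proves Theorem \ref{thm:main} through a Lagrangian relaxation. He builds a contraction on $(T-1)$-tuples of likelihood ratios, shows that a symmetrized objective increases and converges along its iterates, and expands the resulting fixed point to second order. His proof under Assumption \ref{as:indep} adds a truncation of $\tau$ and a limit of fixed points. None of these steps is needed here. We do retain his weighted norm, his scalar expansion \eqref{d} and his reduction for bounded stopping times. Our tilt agrees to first order with his approximation of the optimizer.

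He and Lam \cite{helam} obtain higher order expansions for general divergences around an empirical baseline, again from a fixed point equation. Expansions for linear objectives appear in \cite{dkpp,gkl} and \cite[Theorem 8.4]{ksw}, and first order expansions for smooth functionals around an empirical baseline in \cite{dgn}. For Wasserstein balls, Sauldubois \cite{sauldubois} finds that the first order optimal direction already determines the second order value. Proposition \ref{prop:tilt} below is a statement of the same kind for KL balls.

The second body of work supplies our tools, none of which is new. The identity behind Proposition \ref{prop:linear} belongs to Csisz\'ar's geometry of KL divergence \cite{csiszar}. Lemma \ref{lem:pinsker} is a crude form of the weighted Pinsker inequality of Bolley and Villani \cite{bv}. Tilting along an influence function, here $\bar g$, is familiar from nonparametric confidence intervals \cite{efron,dr}, and maximizing the linearized objective is the basic step of the Frank-Wolfe method used in \cite{gl}. Playing quadratic growth against a perturbation with a small Lipschitz constant is standard in perturbation analysis \cite[Section 4.4]{bs}. We know of no earlier proof of Theorem \ref{thm:main} that combines these tools.

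\section{Mathematical Developments for Finite Horizon Problems}\label{sec:main}

We first choose a tilt on the boundary of $\mathcal U_\eta$, then show that it is nearly optimal, and finally expand its objective value.

Let $w=1+\sum_t|\Lambda_t|$. By H\"older's inequality, $w(X)$ has a finite exponential moment. So for some fixed $\theta>0$,
\begin{equation}\label{w}
|h(\mathbf X_T)|\le\prod_{t=1}^Tw(X_t),\qquad B:=E_0[w(X)^2e^{2\theta w(X)}]<\infty.
\end{equation}
For a signed measure $\mu\ll P_0$ put $\|\mu\|=\int w\,d|\mu|$, and let $M=\|P_0\|+1$. By \eqref{w} we have $|g|\le TM^{T-1}w$, hence $|\bar g|\le Aw$ with $A=2TM^T$.

Let $Q_\beta$ be the tilt by $\beta g$. Its density is $e^{\beta\bar g-\psi(\beta)}$, where $\psi(\beta)=\log E_0[e^{\beta\bar g(X)}]$. Jensen's inequality gives $\psi\ge0$, so
\begin{equation}\label{density}
dQ_\beta/dP_0\le e^{\theta w}\qquad\text{for }0\le\beta\le\theta/A.
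\end{equation}
Near zero, $\psi$ is analytic with $\psi(\beta)=\sigma^2\beta^2/2+\kappa\beta^3/6+O(\beta^4)$. Therefore
\begin{equation}\label{d}
D(Q_\beta\|P_0)=\beta\psi'(\beta)-\psi(\beta)=\frac{\sigma^2}2\beta^2+\frac\kappa3\beta^3+O(\beta^4).
\end{equation}
As $\sigma^2>0$, each small $\eta>0$ determines a small $\beta=\beta(\eta)>0$ with $D(Q_\beta\|P_0)=\eta$, and $\beta\sim\sqrt{2\eta}/\sigma$.

\begin{proposition}\label{prop:tilt}
With $\beta=\beta(\eta)$, we have $V(\eta)=F(Q_\beta)+O(\beta^3)$.
\end{proposition}

\subsection{Argument of Proposition \ref{prop:tilt}}\label{sec:argument}

The first lemma bounds the norm by the divergence. The second bounds the error of linearizing a difference of two objective values.

\begin{lemma}\label{lem:pinsker}
Let $P,Q\in\mathcal P_0$ satisfy $P\ll Q$ and $dQ/dP_0\le e^{\theta w}$. Then for $0<\lambda\le\theta$,
\[
\|P-Q\|\le\frac{D(P\|Q)}\lambda+B\lambda.
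\]
\end{lemma}

\begin{lemma}\label{lem:telescope}
Let $P,Q\in\mathcal P_0$. If $\|P\|,\|Q\|,\|P_0\|\le M$ and $\|P-P_0\|,\|Q-P_0\|\le\delta$, then
\[
\Big|F(P)-F(Q)-\int g\,d(P-Q)\Big|\le T^2M^T\delta\,\|P-Q\|.
\]
\end{lemma}

\begin{proof}[Proof of Proposition \ref{prop:tilt}]
Let $\eta$ be small and write $Q=Q_\beta$. Since $Q\in\mathcal U_\eta$, we have $V(\eta)\ge F(Q)$.

Lemma \ref{lem:pinsker}, applied to the pair $P,P_0$ with $\lambda=\sqrt\eta$, gives
\begin{equation}\label{radius}
\|P-P_0\|\le(1+B)\sqrt\eta=O(\beta)\qquad\text{for all }P\in\mathcal U_\eta.
\end{equation}
In particular every $P\in\mathcal U_\eta$ has norm at most $M$ and integrates $g$. By Lemma \ref{lem:telescope} there is a constant $K>0$, independent of $\eta$, such that for all $P\in\mathcal U_\eta$,
\[
F(P)-F(Q)\le\int g\,d(P-Q)+K\beta\|P-Q\|.
\]
Bound the first term by Proposition \ref{prop:linear}. Bound the second by Lemma \ref{lem:pinsker} with $\lambda=K\beta^2$, which \eqref{density} permits. The divergences cancel:
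\[
F(P)-F(Q)\le-\frac{D(P\|Q)}\beta+K\beta\Big(\frac{D(P\|Q)}{K\beta^2}+BK\beta^2\Big)=BK^2\beta^3.\qedhere
\]
\end{proof}

\subsection{Asymptotic Expansions}\label{sec:expand}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $S=\sum_{t=1}^T\bar g(X_t)$. The function
\[
\phi(\beta)=F(Q_\beta)=E_0\big[h(\mathbf X_T)e^{\beta S-T\psi(\beta)}\big]
\]
is smooth near zero and can be differentiated under the expectation, by \eqref{w} and $|\bar g|\le Aw$. The definition of $g$ gives $\sum_tE_0[h(\mathbf X_T)u(X_t)]=E_0[g(X)u(X)]$, which we use for the centered functions $u=\bar g$ and $u=\bar g^2-\sigma^2$. Separating the diagonal and off-diagonal terms of $S^2$ and using \eqref{nu}, we get
\begin{align*}
\phi'(0)&=E_0[h(\mathbf X_T)S]=E_0[g(X)\bar g(X)]=\sigma^2,\\
\phi''(0)&=E_0[h(\mathbf X_T)(S^2-T\sigma^2)]=E_0[g(X)(\bar g(X)^2-\sigma^2)]+\nu=\kappa+\nu.
\end{align*}
Thus
\begin{equation}\label{taylor}
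F(Q_\beta)=F(P_0)+\sigma^2\beta+\frac{\kappa+\nu}2\beta^2+O(\beta^3).
\end{equation}
For $\beta=\beta(\eta)$, equation \eqref{d} and its square root give
\[
\beta^2=\frac{2\eta}{\sigma^2}+O(\beta^3),\qquad \sqrt{2\sigma^2\eta}=\sigma^2\beta+\frac\kappa3\beta^2+O(\beta^3).
\]
Substituting these into \eqref{taylor} and applying Proposition \ref{prop:tilt},
\[
V(\eta)=F(P_0)+\sqrt{2\sigma^2\eta}+\Big(\frac{\kappa+\nu}2-\frac\kappa3\Big)\frac{2\eta}{\sigma^2}+O(\eta^{3/2}),
\]
which is \eqref{expansion}.
\end{proof}

\section{Extension to Random Time Horizon Problems}\label{sec:random}

Under either Assumption \ref{as:stopping} or \ref{as:indep}, if $s<t$ and $n<t$, then $X_t$ is independent of $h(\mathbf X_\tau)\bar g(X_s)I(\tau=n)$. Since $\bar g$ is centered, the event $\{\tau\ge s\wedge t\}$ in \eqref{random} can be replaced by $\{\tau\ge s\vee t\}$, or dropped, without changing any term. So the series for $\nu$ has finitely many nonzero terms under Assumption \ref{as:stopping}. Under Assumption \ref{as:indep} it converges absolutely, because $h$ and $g$ are bounded and $\sum_{s\ne t}I(\tau\ge s\vee t)\le\tau^2$.

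\begin{proof}[Proof of Theorem \ref{thm:random} under Assumption \ref{as:stopping}]
Let $h^*(\mathbf X_T)=E_0[h(\mathbf X_\tau)\mid\mathbf X_T]$, which satisfies Assumption \ref{as:envelope}. The products of likelihood ratios form a martingale, so $F(P)=\int h^*\,dP^T$. The function $g$ that \eqref{g} assigns to $h^*$ differs from the one in \eqref{random} by the constant $\sum_{t\le T}E_0[h(\mathbf X_\tau);\tau<t]$. Hence $\bar g$, $\sigma^2$ and $\kappa$ are the same for both. By the preceding paragraph, so is $\nu$. Now apply Theorem \ref{thm:main} to $h^*$.
\end{proof}

Under Assumption \ref{as:indep} we average the finite horizon estimates over $\tau$; see Section \ref{sec:indep}.

\section{Proofs}

\subsection{Proofs in Section \ref{sec:argument}}\label{sec:lemmas}

\begin{proof}[Proof of Lemma \ref{lem:pinsker}]
For real $y$, the function $y\ell-\ell\log\ell+\ell$ of $\ell\ge0$ has maximum $e^y$. Together with $e^y-1-y\le y^2e^{|y|}$, this gives
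\[
y(\ell-1)\le(\ell\log\ell-\ell+1)+y^2e^{|y|}.
\]
Take $\ell=dP/dQ$ and $y=\lambda w\operatorname{sign}(\ell-1)$, and integrate against $Q$:
\[
\lambda\|P-Q\|\le D(P\|Q)+\lambda^2\int w^2e^{\lambda w}\,dQ\le D(P\|Q)+B\lambda^2.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:telescope}]
The form $H(\mu_1,\ldots,\mu_T)=\int h\,d\mu_1\cdots d\mu_T$ is multilinear, and $|H|\le\prod_t\|\mu_t\|$ by \eqref{w}. With $P-Q$ in the $t$-th position,
\begin{align*}
F(P)-F(Q)&=\sum_{t=1}^TH(P,\ldots,P,P-Q,Q,\ldots,Q),\\
\int g\,d(P-Q)&=\sum_{t=1}^TH(P_0,\ldots,P_0,P-Q,P_0,\ldots,P_0).
\end{align*}
Pass from the first sum to the second by changing one argument at a time to $P_0$. There are $T(T-1)$ changes, each alters the sum by at most $M^{T-2}\delta\|P-Q\|$, and $M\ge1$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:random} under Assumption \ref{as:indep}}\label{sec:indep}

By scaling we may assume $|h|\le1$. Take $w=1$ and $\theta=1$. Every distribution now has norm $1$, so we can take $M=1$. Let $p_n$ be the probability that $\tau=n$. Let $F_n$ and $g_n$ be the objective and the function in \eqref{g} for the fixed horizon $n$. Independence gives
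\[
F=\sum_np_nF_n,\qquad g=\sum_np_ng_n,\qquad |\bar g|\le A:=2E_0\tau.
\]
Averaging Lemma \ref{lem:telescope} over $n$ shows that it holds for $F$, with $E_0\tau^2$ in place of $T^2M^T$. So \eqref{density}, \eqref{d} and Proposition \ref{prop:tilt} hold with the same proofs, and it remains to verify \eqref{taylor}.

Let $\phi_n(\beta)=F_n(Q_\beta)$ and $Z=\sum_{t\le n}(\bar g(X_t)-\psi'(\beta))$. Differentiating the density of $Q_\beta^n$ three times,
\[
\phi_n'''(\beta)=\int h\,\big(Z^3-3n\psi''(\beta)Z-n\psi'''(\beta)\big)\,dQ_\beta^n.
\]
Under $Q_\beta^n$, the variable $Z$ is a sum of $n$ independent centered terms bounded by $2A$. Hence $|Z|\le2An$ and $\int Z^2\,dQ_\beta^n\le4A^2n$. It follows that $\phi_n'''(\beta)=O(n^2)$, uniformly for small $\beta$. Computing $\phi_n'(0)$ and $\phi_n''(0)$ as in Section \ref{sec:expand}, we get
\[
\phi_n(\beta)=F_n(P_0)+\beta E_0[g_n(X)\bar g(X)]+\frac{\beta^2}2\Big(E_0[g_n(X)(\bar g(X)^2-\sigma^2)]+\nu_n\Big)+O(n^2\beta^3),
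\]
where $\nu_n=\sum_{s\ne t,\ s\vee t\le n}E_0[h(\mathbf X_n)\bar g(X_s)\bar g(X_t)]$. The first paragraph of Section \ref{sec:random} shows that $\sum_np_n\nu_n=\nu$. Since $E_0\tau^2<\infty$, averaging over $n$ yields \eqref{taylor}. The rest of Section \ref{sec:expand} is unchanged.\qed

\appendix
\section{Attainment of the Supremum}\label{sec:attain}

Nothing above depends on this appendix.

\begin{proposition}
In the setting of Theorem \ref{thm:main} or \ref{thm:random}, problem \eqref{problem} has a unique maximizer for all small $\eta>0$.
\end{proposition}

\begin{proof}
Consider a fixed horizon, and put $C=T^2M^T$. Fix $b\in(0,\theta/A]$ with $1/(4Bb)\ge2C+2$. By \eqref{radius}, for small $\eta$ the members of $\mathcal U_\eta$ have norm at most $M$ and lie within $2B\theta$ of each other.

For $R\in\mathcal U_\eta$, define $g^R$ by \eqref{g} with the inputs drawn from $R$. The proof of Lemma \ref{lem:telescope} applies verbatim with $(R,g^R)$ in place of $(P_0,g)$. Also $|g^R-E_0[g^R(X)]|\le Aw$, so the tilts by $\beta g^R$ satisfy \eqref{density}. Changing one argument at a time gives $|g^R-g|\le C\|R-P_0\|w$. By \eqref{radius} and dominated convergence, the divergence from $P_0$ of the tilt by $bg^R$ tends to $D(Q_b\|P_0)>0$ as $\eta\to0$, uniformly over $R\in\mathcal U_\eta$. So for small $\eta$ and every $R\in\mathcal U_\eta$, the intermediate value theorem gives $\beta\in(0,b)$ such that the tilt $Q$ by $\beta g^R$ has $D(Q\|P_0)=\eta$.

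Let $P\in\mathcal U_\eta$, $x=\|P-Q\|$ and $y=\|R-Q\|$. Lemma \ref{lem:pinsker} with $\lambda=x/(2B)$ gives $D(P\|Q)\ge x^2/(4B)$, the case $x=0$ being trivial. Likewise $D(R\|Q)\ge y^2/(4B)$. Proposition \ref{prop:linear} and Lemma \ref{lem:telescope} now yield
\[
F(P)-F(Q)\le-(2C+2)x^2+C(x+y)x,\qquad F(R)-F(Q)\le-(2C+2)y^2+Cy^2.
\]
Adding these and using $F(Q)\le V(\eta)$, we obtain
\[
\|P-R\|^2\le2(x^2+y^2)\le2V(\eta)-F(P)-F(R)\qquad\text{for all }P,R\in\mathcal U_\eta.
\]
So there is at most one maximizer, and the densities of any maximizing sequence are Cauchy in $L^1(w\,dP_0)$. Their limit is feasible by Fatou's lemma. It is optimal because $F$ is continuous in $\|\cdot\|$.

Assumption \ref{as:stopping} reduces to a fixed horizon by Section \ref{sec:random}. Under Assumption \ref{as:indep} the same proof applies with $g^R=\sum_np_ng_n^R$, $C=E_0\tau^2$ and the constants of Section \ref{sec:indep}.
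\end{proof}

If $R$ is the maximizer, the bound on $F(R)-F(Q)$ forces $y=0$. Thus $R$ is the tilt by $\beta g^R$, which recovers the fixed point equation of \cite{lam}.

\end{document}
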